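\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def \R {\mathbb{R}}
\def \eps {\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title[Critical singular absorption]{Lipschitz estimates for equations with critical singular absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that positive solutions of $\Delta u=1/u$, and of Kawarada's quenching equation $u_t=\Delta u-1/u$, satisfy an interior Lipschitz estimate independent of their infimum, in every dimension. The estimate is optimal and settles a problem left open by Meadows. We also characterize the nonincreasing absorptions for which the elliptic estimate holds, and find the sharp bound for the dimension of the singular set of limit solutions.
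\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the regularity of positive solutions of the singular equations
\begin{equation}\label{power}
\Delta u=u^{-\gamma}\qquad\mbox{and}\qquad u_t=\Delta u-u^{-\gamma},\qquad \gamma>0,
\end{equation}
which occur in catalysis, in the rupture of thin films and in models of electrostatic devices. Positive solutions are smooth. The question is which estimates survive when their infimum tends to zero. Scaling suggests regularity of order
$$
\alpha=\frac{2}{1+\gamma}.
$$

For $0<\gamma<1$ this prediction is classical. It goes back to Phillips \cite{P1,P2}; see also \cite{DM}, and \cite{AT} for fully nonlinear operators. For $\gamma>1$, the uniform $C^{0,\alpha}$ estimate was proved by D\'avila, Wang and Wei \cite{DWW} in the elliptic case, and by Wang and Yi \cite{WY} in the parabolic case. It is the basis for the study of rupture sets in \cite{DWW,WY,WZ}.

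Neither theory covers $\gamma=1$, where the expected regularity is Lipschitz. The elliptic equation
\begin{equation}\label{E}\tag{$E$}
\Delta u=\frac1u
\end{equation}
is the semilinear model of the symmetric minimal surface equation \cite{FS}. Meadows \cite{M} constructed sequences of solutions of \eqref{E} whose minima tend to zero, and pointed out that the continuity estimate needed to pass to the limit was missing. For \emph{stable} solutions he proved a $C^{0,\mu}$ estimate for each $\mu<1$, and remarked that this might fall just short of the sharp result, the known singular solutions being Lipschitz. The parabolic equation
\begin{equation}\label{P}\tag{$P$}
u_t=\Delta u-\frac1u
\end{equation}
is the one for which Kawarada \cite{K} introduced the notion of quenching. The behavior near a quenching point is known for particular classes of solutions, such as radial ones \cite{FK} and those constructed in \cite{MZ}. As far as we know, a Lipschitz bound for general solutions has not been obtained for either equation, nor even for stable solutions of \eqref{E}.

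Our purpose is to prove this bound for both equations, with no assumption of stability, symmetry or monotonicity.

\subsection*{Main ideas and results}
Two obstacles are specific to $\gamma=1$. First, the primitive of the absorption is unbounded. Already the one-dimensional solutions of \eqref{E} obey
\begin{equation}\label{oned}
(u')^2=2\log\frac{u}{a},\qquad a=\min u=u(0).
\end{equation}
Second, the proofs in \cite{DWW,WY} reduce the estimate to a Liouville theorem for globally $C^{0,\alpha}$ blow-up limits, and that theorem is false for $\alpha=1$. Indeed, the solutions \eqref{oned}, divided by $\sqrt{2\log(1/a)}$, converge to $|x|$ as $a\to0$. Steep valleys therefore do exist, and one has to show that their slope cannot build up slowly over a long range of scales.

The elliptic result holds for a whole class of absorptions.

\begin{theorem}[Lipschitz estimate for the elliptic problem]\label{thmE}
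Let $n\ge2$ and let $f:(0,M]\to[0,\infty)$ be continuous and nonincreasing, with $f(s)\le\Lambda/s$. If $u\in C^2(B_1)$ satisfies $0<u\le M$ and $\Delta u=f(u)$ in $B_1$, then
$$
\sup_{B_{1/2}}|Du|\le C\,(M+\sqrt\Lambda),
$$
where $C$ depends only on $n$.
\end{theorem}

The growth condition on $f$ is also necessary (Proposition \ref{sharp}). Thus, among nonincreasing absorptions, the threshold for such an estimate is the boundedness of $sf(s)$ near zero, and not the integrability of $f$.

\begin{theorem}[Lipschitz estimate for the quenching problem]\label{thmP}
Let $n\ge1$ and let $u$ be a classical solution of \eqref{P} in $Q_1$, with $0<u\le M$. Then
$$
|u(x,t)-u(y,s)|\le C\,(M+1)\left(|x-y|+|t-s|^{1/2}\right)\quad\mbox{in }Q_{1/2},
$$
where $C$ depends only on $n$.
\end{theorem}

In particular, if a bounded positive solution in $\Omega\times(0,T)$ quenches at time $T$, its gradient stays locally bounded up to $T$, and the final profile $u(\cdot,T)$ is locally Lipschitz.

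Theorem \ref{thmE} provides the interior compactness that was missing in \cite{M}.

\begin{theorem}[Singular solutions]\label{thmS}
Let $n\ge2$ and let $u_k$ be positive solutions of \eqref{E} in an open set $\Omega\subset\R^n$, bounded in $L^1_{loc}(\Omega)$. A subsequence converges locally uniformly to a locally Lipschitz function $u\ge0$, which satisfies $1/u\in L^1_{loc}(\Omega)$ and solves \eqref{E} in the sense of distributions in all of $\Omega$. The set $\{u=0\}$ has Hausdorff dimension at most $n-2$, and it is discrete if $n=2$.
\end{theorem}

To prove Theorem \ref{thmE} we use the doubling of variables of Ishii and Lions \cite{IL}. For absorptions with $\gamma<1$ that method has been applied to a power of the solution, see \cite{AS}. We apply it to $\sqrt{u(x)u(y)}$, for points $x$ and $y$ on opposite sides of a valley. This product is a pointwise counterpart of the Alt--Caffarelli--Friedman functional \cite{ACF}, which Soave and Zilio \cite{SZ} used to pass from H\"older to Lipschitz bounds for competing systems. Here no two phases are given in advance. We impose instead a constraint at the midpoint of $x$ and $y$, and show by a blow-up that it is inactive at the maximum.

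For Theorem \ref{thmP} we use a weighted energy of Giga--Kohn type \cite{GK}. If the slope were much larger at a small scale than at the unit scale, the solution would be nondegenerate at all nearby points over many scales. This bounds the logarithmic term of the energy from below, which turns out to contradict the monotonicity of the energy. Both proofs involve compactness, so the constants are not explicit.

\smallskip
Section \ref{profiles} classifies the limits of elliptic solutions with vanishing absorption. Sections \ref{doubling} and \ref{evolution} contain the central estimates for the elliptic and the parabolic problem. Theorems \ref{thmE} and \ref{thmP} are deduced in Section \ref{proofs}, and Theorem \ref{thmS} in Section \ref{singular}. Section \ref{radial} shows that the results are sharp.

\subsection*{Notations}
We write $B_r(x)$ for open balls in $\R^n$ and $D$ for the spatial gradient. For $X=(x,t)$ and $Y=(y,s)$ we set
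$$
Q_r(X)=B_r(x)\times(t-r^2,t],\qquad d(X,Y)=\max\{|x-y|,|t-s|^{1/2}\}.
$$
The center is omitted when it is the origin. We put $\log^-s=\max\{-\log s,0\}$. The letters $C$ and $c$ stand for positive constants depending only on $n$.

\section{Vanishing absorption and classification of limit profiles}\label{profiles}

For $\eps>0$, let $\mathcal F(\eps)$ be the set of continuous nonincreasing functions $f$ on $(0,\infty)$ with $0\le f(s)\le\eps/s$. If $\Delta u=f(u)$ with $f\in\mathcal F(\eps)$, then for $K,r>0$
\begin{equation}\label{scaling}
v(x)=\frac{u(x_0+rx)}{Kr}\quad\mbox{solves}\quad\Delta v=g(v)\quad\mbox{for some }g\in\mathcal F(\eps/K^2).
\end{equation}

The next lemma is the Lipschitz version of the Liouville theorem used in \cite{NTTV,DWW}, and its proof follows the same lines.

\begin{lemma}[Limit profiles]\label{wedge}
Let $R_k\to\infty$ and $\eps_k\to0$. Let $v_k\in C^2(B_{R_k})$ be positive solutions of $\Delta v_k=f_k(v_k)$, with $f_k\in\mathcal F(\eps_k)$, $|Dv_k|\le2$ and $\sup_kv_k(0)<\infty$. Then a subsequence converges locally uniformly to
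$$
v(x)=|a\cdot x+b|
$$
for some $a\in\R^n$ and $b\in\R$. The convergence is $C^1$ on compact subsets of $\{v>0\}$.
\end{lemma}

\begin{proof}
Along a subsequence, $v_k\to v$ locally uniformly, where $v\ge0$ is $2$-Lipschitz. On compact subsets of $\{v>0\}$ we have $\Delta v_k\to0$ uniformly. Hence $v$ is harmonic there and the convergence is $C^1$.

Let $\eta\in C_c^\infty(\R^n)$. Testing $\Delta v=0$ with $(v-\sigma)^+\eta$ and letting $\sigma\to0$ gives
\begin{equation}\label{outer}
\int|Dv|^2\eta=-\int v\,Dv\cdot D\eta=\frac12\int v^2\Delta\eta .
\end{equation}
On the other hand,
$$
\int\left(|Dv_k|^2+v_kf_k(v_k)\right)\eta=\frac12\int v_k^2\Delta\eta,\qquad 0\le v_kf_k(v_k)\le\eps_k.
$$
So $\int|Dv_k|^2\eta\to\int|Dv|^2\eta$, and therefore $Dv_k\to Dv$ in $L^2_{loc}$.

Let $F_k(s)=\int_1^sf_k$. Since $f_k$ is nonincreasing, for every $\sigma\in(0,1)$ and $s>0$,
$$
|F_k(s)|\le\sigma f_k(s)+\eps_k\left(s+\log\frac1\sigma\right).
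$$
The divergence theorem gives $\int_{B_R}f_k(v_k)\le2|\partial B_R|$. Letting $k\to\infty$ and then $\sigma\to0$, we find that $F_k(v_k)\to0$ in $L^1_{loc}$. For $\Phi\in C_c^\infty(\R^n;\R^n)$, multiplication of the equation by $\Phi\cdot Dv_k$ yields
$$
\int\left(|Dv_k|^2+2F_k(v_k)\right)\operatorname{div}\Phi-2\langle D\Phi\,Dv_k,Dv_k\rangle=0.
$$
In the limit,
\begin{equation}\label{inner}
\int|Dv|^2\operatorname{div}\Phi-2\langle D\Phi\,Dv,Dv\rangle=0.
\end{equation}

If $v$ has no zeros, it is a positive harmonic function, hence constant. Assume then that $v\not\equiv0$ and that $v$ has a zero, which we take as the origin. Let $I(r)=\int_{B_r}|Dv|^2$. Radial test functions in \eqref{outer} and \eqref{inner} give, for almost every $r$,
$$
I(r)=\int_{\partial B_r}v\,\partial_\nu v,\qquad r\frac{dI}{dr}=(n-2)I(r)+2r\int_{\partial B_r}(\partial_\nu v)^2.
$$
Thus the locally Lipschitz functions $H(r)=r^{-n-1}\int_{\partial B_r}v^2$ and $W=r^{-n}I-H$ satisfy
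$$
\frac{dH}{dr}=\frac{2W}{r},\qquad\frac{dW}{dr}=\frac2{r^n}\int_{\partial B_r}\left(\partial_\nu v-\frac vr\right)^2\ge0.
$$
Since $v(x)\le2|x|$, the function $H$ is bounded on $(0,\infty)$. A positive value of $W$ would make $H$ unbounded as $r\to\infty$, and a negative value would do so as $r\to0$. Hence $W\equiv0$.

We have shown that $v$ is homogeneous of degree one about each of its zeros. If $z$ and $z'$ are zeros and $\lambda>0$, then
$$
v(z'+x)=\lambda\, v(z'+x/\lambda)=v(z+\lambda(z'-z)+x),
$$
so $v$ is invariant in the direction $z'-z$. Consequently $\{v=0\}$ is an affine subspace along which $v$ is invariant. If its codimension were at least two, it would be removable, and $v$ would vanish identically by the strong maximum principle. So in suitable coordinates $v=a_1x_1^++a_2x_1^-$ with $a_1,a_2>0$. The choice $\Phi=\eta e_1$ in \eqref{inner} gives $a_1=a_2$.
\end{proof}

\section{Doubling of variables across a valley}\label{doubling}

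We show here that a small solution with small absorption has a better gradient bound at the center of the ball.

\begin{proposition}[Improvement of the gradient bound]\label{propE}
There is $\delta>0$, depending only on $n$, with the following property. If $v\in C^2(B_2)$ solves $\Delta v=f(v)$ with $f\in\mathcal F(\delta)$, and
$$
0<v\le\delta,\qquad|Dv|\le2\qquad\mbox{in }B_2,
$$
then $|Dv(0)|<1$.
\end{proposition}

\begin{proof}
Suppose that $v_k$ satisfies the hypotheses with $\delta_k\to0$, and that $|Dv_k(0)|\ge1$. We pass to subsequences without further mention. For $x,y\in\overline B_1$ write
$$
z=\frac{x+y}2,\qquad\rho=\frac{|x-y|}2,\qquad\psi(x,y)=\omega(\rho)+|z|^2,
$$
where $\omega(\rho)=\rho-\frac12\rho^{3/2}$. Note that $\rho/2\le\omega(\rho)\le\rho$. Consider the set
$$
\mathcal P_k=\left\{(x,y)\in\overline B_1\times\overline B_1\;:\;v_k(z)\le\tfrac12\sqrt{v_k(x)v_k(y)}\right\}.
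$$
It is compact, and it does not meet the diagonal because $v_k>0$. Define
$$
m_k=\max_{\mathcal P_k}\frac{\sqrt{v_k(x)v_k(y)}}{\psi(x,y)}.
$$

\smallskip
\emph{Step 1: for large $k$, the set $\mathcal P_k$ is nonempty and $m_k\ge1/2$.}
Let $r_k=v_k(0)\to0$. By \eqref{scaling} and Lemma \ref{wedge}, $v_k(r_kx)/r_k\to|a\cdot x+b|$. Here $|b|=1$, so the convergence is $C^1$ near the origin and $|a|\ge1$. Choose $\zeta$ with $a\cdot\zeta+b=0$. For large $k$, the points $r_k(\zeta\pm a/|a|)$ form a pair in $\mathcal P_k$. At this pair $\psi=r_k(1+o(1))$, so the quotient tends to $|a|\ge1$.

\smallskip
\emph{Step 2: for large $k$, the maximum is attained in the interior of $\mathcal P_k$.}
Write a maximizing pair as $x_k=z_k+\rho_ke_k$ and $y_k=z_k-\rho_ke_k$, with $|e_k|=1$. Let $g_k=\sqrt{v_k(x_k)v_k(y_k)}$. By Step 1, $\psi(x_k,y_k)\le2g_k\le2\delta_k$, so
\begin{equation}\label{small}
\rho_k\to0\qquad\mbox{and}\qquad z_k\to0.
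\end{equation}
The gradient bound and the constraint give $g_k\le v_k(z_k)+2\rho_k\le g_k/2+2\rho_k$. Hence
$$
g_k\le4\rho_k,\qquad v_k(z_k)\le2\rho_k,\qquad|z_k|^2\le8\rho_k,\qquad m_k\le8.
$$
We may assume that $e_k\to e$, that $m_k\to m\ge1/2$ and that $|z_k|^2/\rho_k\to\kappa\ge0$. By Lemma \ref{wedge},
$$
\frac{v_k(z_k+\rho_kx)}{\rho_k}\longrightarrow|a\cdot x+b|
$$
for a new pair $(a,b)$. Passing to the limit in the definition of $m_k$ and in the constraint, we get
$$
m^2(1+\kappa)^2=\left|(a\cdot e)^2-b^2\right|\ge4b^2.
$$
This excludes $b^2>(a\cdot e)^2$. Therefore $a\ne0$ and
\begin{equation}\label{upper}
m^2\le|a|^2-b^2.
\end{equation}

Now choose $\zeta$ with $a\cdot\zeta+b=0$, and fix $t>0$. For large $k$, the points $z_k+\rho_k(\zeta\pm ta/|a|)$ form a pair in $\mathcal P_k$. At this pair $\psi/\rho_k\to t+\kappa$, by \eqref{small}. Maximality gives $m\ge t|a|/(t+\kappa)$, and letting $t\to\infty$ we obtain $m\ge|a|$. By \eqref{upper}, $b=0$. Thus $v_k(z_k)/g_k\to0$, and the constraint is strict for large $k$. Together with \eqref{small}, this proves the claim.

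\smallskip
\emph{Step 3: the maximum principle.}
Fix a large $k$ and drop it from the notation. The function
$$
\Theta(x,y)=\log v(x)+\log v(y)-2\log\psi(x,y)
$$
has an unconstrained local maximum at $(x,y)=(z+\rho e,z-\rho e)$. At this point,
$$
\frac{Dv(x)}{v(x)}=\frac{2z+\omega'(\rho)e}{\psi},\qquad\frac{Dv(y)}{v(y)}=\frac{2z-\omega'(\rho)e}{\psi}.
$$
The second derivative of $\Theta$ in the direction $(e,-e)$ is nonpositive. With the identities above and $|z|^2\le\psi$, this reads
$$
\frac{D_{ee}v(x)}{v(x)}+\frac{D_{ee}v(y)}{v(y)}\le\frac{2\omega''(\rho)}{\psi}+\frac{8(z\cdot e)^2}{\psi^2}\le\frac{2\omega''(\rho)+8}{\psi}.
$$
For a unit vector $\xi\perp e$ we use the direction $(\xi,\xi)$. The terms containing $(z\cdot\xi)^2$ cancel, and we get
$$
\frac{D_{\xi\xi}v(x)}{v(x)}+\frac{D_{\xi\xi}v(y)}{v(y)}\le\frac4\psi.
$$
Summing over an orthonormal basis and using $\Delta v\ge0$, we arrive at
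$$
0\le2\omega''(\rho)+4n+4=-\tfrac34\rho^{-1/2}+4n+4.
$$
This contradicts \eqref{small}.
\end{proof}

\section{Energy estimates for the evolution problem}\label{evolution}

In this section $v$ is a smooth function satisfying
\begin{equation}\label{Pe}\tag{$P_\eps$}
v_t=\Delta v-\frac\eps v,\qquad0<v\le\delta,\qquad|Dv|\le2\qquad\mbox{in }Q_4,
\end{equation}
where $0<\eps\le\delta\le1/2$. We shall prove the following counterpart of Proposition \ref{propE}.

\begin{proposition}[Improvement of the gradient bound, parabolic case]\label{propP}
If $\delta$ is small enough, depending only on $n$, then \eqref{Pe} implies $|Dv(0,0)|<1$.
\end{proposition}

We begin with two consequences of the gradient bound.

\begin{lemma}\label{basic}
There is $A\ge1$, depending only on $n$, such that
\begin{equation}\label{lip}
|v(X)-v(Y)|\le A\,d(X,Y)\qquad\mbox{for }X,Y\in Q_3.
\end{equation}
Moreover,
\begin{equation}\label{mass}
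\iint_{Q_\rho(X)}\frac\eps v\le C\rho^{n+1}\qquad\mbox{whenever }Q_\rho(X)\subset Q_3.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in B_3$ and $\rho\le1$, and let $a(t)$ be the average of $v^2(\cdot,t)$ over $B_\rho(x)$. We have
$$
\partial_tv^2=\Delta v^2-2|Dv|^2-2\eps,\qquad\sup_{B_\rho(x)}v(\cdot,t)\le\sqrt{a(t)}+4\rho.
$$
The divergence theorem then gives $|da/dt|\le C(\sqrt a+\rho)/\rho$. So $\sqrt{a+\rho^2}$ changes by at most $C\rho$ in time $\rho^2$, and it differs from $v(x,t)$ by at most $3\rho$. This proves \eqref{lip} for time differences at most one; larger ones are covered by $v\le1$. For \eqref{mass}, integrate the equation over $Q_\rho(X)$ and use \eqref{lip}.
\end{proof}

\subsection*{The weighted energy}
Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$. For a center $X=(x,t)\in Q_1$, a radius $r\in(0,1]$ and $|y|\le1/r$, set
$$
w_X(y,r)=\frac{v(x+ry,t-r^2)}r,\qquad d\mu_r=\chi^2G\,dy,
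$$
where $\chi=\eta(ry)$ and $G=(4\pi)^{-n/2}e^{-|y|^2/4}$. Note that $1-Cr^2\le\mu_r(\R^n)\le1$. Writing $w=w_X(\cdot,r)$, we define
\begin{align*}
h_X(r)&=\int w^2\,d\mu_r,&E_X(r)&=\int\left(\tfrac12|Dw|^2-\tfrac14w^2+\eps\log w\right)d\mu_r,\\
\ell_X(r)&=\int\log w\,d\mu_r,&L_X(r)&=\int\log^-w\,d\mu_r.
\end{align*}
In the rest of this section a prime denotes $r\,\partial/\partial r$.

\begin{lemma}[Almost monotonicity]\label{energy}
For $X\in Q_1$ and $0<\rho\le r\le1$,
\begin{gather}
E_X(\rho)\le E_X(r)+Cr^2,\label{mono}\\
\left|h_X'-8E_X+8\eps\ell_X-4\eps\right|\le Cr^2,\qquad h_X'+2h_X\ge-Cr^2,\label{hprime}\\
\int_{r/2}^r\int\frac\eps{w_X}\,d\mu_s\,\frac{ds}s\le C.\label{inverse}
\end{gather}
\end{lemma}

\begin{proof}
The equation becomes
$$
-\frac12w'=\frac1G\operatorname{div}(G\,Dw)+\frac w2-\frac\eps w.
$$
We have $|Dw|\le2$ and $w\le1/r$. The functions $D\chi$ and $\chi'$ are bounded by $C$ and supported in $\{1/(2r)\le|y|\le1/r\}$, where $G\le Cr^{n+4}$.

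Let $e$ be the integrand of $E_X$, so that $|e|\le Cr^{-2}+\eps/w$. Integration by parts and Young's inequality give
\begin{align*}
E_X'&=\frac12\int(w')^2\chi^2G-2\int w'\chi\,Dw\cdot D\chi\,G+2\int e\,\chi\chi'G\\
&\ge-Cr^2-Cr^5\int_{B_1(x)}\frac{\eps}{v(\xi,t-r^2)}\,d\xi.
\end{align*}
Integrating against $dr/r$ and applying \eqref{mass} in $Q_1(X)$, we obtain \eqref{mono}. In the same way,
$$
h_X'=4\int|Dw|^2d\mu_r-2h_X+4\eps+O(r^2),
$$
which contains both parts of \eqref{hprime}. Finally, the integral in \eqref{inverse} is at most
$$
\frac C{r^{n+1}}\int_{t-r^2}^t\int_{B_1(x)}\frac\eps{v(\xi,\tau)}\,e^{-|\xi-x|^2/4r^2}\,d\xi\,d\tau.
$$
By \eqref{mass} with radii $\min\{jr,1\}$, this is at most $C\sum_{j\ge1}j^{n+1}e^{-(j-1)^2/4}$.
\end{proof}

We record two further facts. Since $\mu_r$ does not depend on the center, \eqref{lip} gives
\begin{equation}\label{centers}
\left|\sqrt{h_X(r)}-\sqrt{h_Y(r)}\right|\le A\,\frac{d(X,Y)}r.
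\end{equation}
Next, if $v(X)\le r$, then $w_X(y,r)\le1+A+2|y|$, so large values of $|y|$ contribute little to $h_X(r)$. Hence for each $\beta>0$ there is $R_\beta>1$, depending only on $n$ and $\beta$, such that
\begin{equation}\label{point}
v(X)\le r,\quad h_X(r)\ge\beta\quad\Longrightarrow\quad w_X(y,r)\ge\sqrt{\beta/2}\ \mbox{ for some }|y|<R_\beta.
\end{equation}

The following lemma is where the smallness of $v$ enters.

\begin{lemma}[Persistence of slope]\label{persist}
Let $0<\theta\le e^{-2}$. There are $r_0,\delta_0>0$, depending only on $n$ and $\theta$, such that the following holds for $\delta\le\delta_0$. If $X\in Q_1$ and $h_X(\bar r)>\theta$ for some $\bar r\le r_0$, then for all $r\le\bar r$
\begin{equation}\label{key}
h_X'(r)\le\eps\left(2\log\theta+4+8L_X(r)\right)
\end{equation}
and
\begin{equation}\label{slow}
h_X(r/2)\ge h_X(r)-C\eps\log\frac1\eps.
\end{equation}
\end{lemma}

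\begin{proof}
Take $r_0\le\theta/2$ small, and then $\delta_0$ with $\delta_0^2/r_0^2\le\theta/2$. Then $h_X(r_0)+r_0\le\theta$. Let $r_1$ be the first radius in $(\bar r,r_0]$ at which $h_X(r_1)+r_1=\theta$. There we have $h_X'(r_1)\le-r_1$. From $\log w\le\frac12\log\theta+w^2/(2\theta)$ and $\mu_{r_1}(\R^n)\ge1/2$ we also get
$$
\ell_X(r_1)\le\tfrac14\log\theta+\tfrac12.
$$
By \eqref{hprime}, $8E_X(r_1)\le-r_1+Cr_1^2+2\eps\log\theta$. For $r\le r_1$, \eqref{mono} and \eqref{hprime} now yield
$$
h_X'(r)\le-r_1+Cr_1^2+\eps\left(2\log\theta+4-8\ell_X(r)\right).
$$
This proves \eqref{key} when $Cr_0\le1$, because $-\ell_X\le L_X$. Observe next that
\begin{equation}\label{split}
\log^-w\le\min\left\{\log^-w,\log\frac1\eps\right\}+\frac\eps w.
\end{equation}
By \eqref{inverse}, $\int_{r/2}^rL_X(s)\,ds/s\le C\log(1/\eps)$. Since $2\log\theta+4\le0$, integration of \eqref{key} gives \eqref{slow}.
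\end{proof}

\begin{proof}[Proof of Proposition \ref{propP}]
Suppose there is a sequence of solutions with $\delta\to0$ and $|Dv(0,0)|\ge1$. We omit its index, and all assertions refer to sufficiently late terms of a subsequence. The parameter $\theta$ of Lemma \ref{persist} will be fixed at the end, depending only on $n$. None of the constants below depends on it.

\smallskip
\emph{Step 1: choice of a center.}
Let $a=v(0,0)\to0$. We claim that there is $R=R(n)>4$ such that
\begin{equation}\label{deep}
a^{-1}\inf_{Q_{Ra}}v\to0.
\end{equation}
Otherwise the functions $v(ax,a^2t)/a$ stay bounded away from zero in $Q_R$, so their absorption terms tend to zero uniformly. They then converge, with their gradients, to a caloric function $V\ge0$ in $Q_R$ such that $|DV|\le2$, $V(0,0)=1$ and $|DV(0,0)|\ge1$. Interior estimates give $|D^2V|\le C/R$ in $Q_{R/2}$. At $x=-2DV(0,0)/|DV(0,0)|$ we find $V(x,0)\le-1+C/R$, which is impossible for large $R$. This proves \eqref{deep}.

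Pick $Y\in Q_{Ra}$ with $v(Y)=a/(2N)$, where $N\to\infty$. We use the point selection argument of \cite{PQS}. If $v<v(Y)/2$ at some point of $Q_{Nv(Y)}(Y)$, replace $Y$ by that point and repeat. The total displacement is at most $a$, and the process stops because $v$ has a positive minimum on $\overline Q_1$. We obtain a point $X_0=(x_0,t_0)$ such that
$$
d(X_0,0)\le(R+1)a,\qquad b:=v(X_0)=o(a),\qquad v\ge b/2\ \mbox{ in }Q_{Nb}(X_0).
$$
The functions $v(x_0+bx,t_0+b^2t)/b$ converge to a positive ancient caloric function with bounded gradient. By Liouville's theorem, it is identically $1$. By \eqref{lip} and dominated convergence,
\begin{equation}\label{low}
h_{X_0}(\tau b)\to\tau^{-2}\qquad\mbox{locally uniformly for }\tau>0.
\end{equation}

On the other hand, $h_{X_0}$ is not small at the scale $a$. Indeed, for the center $0$, \eqref{hprime} gives $(r^2h_0)'\ge-Cr^4$, while $r^2h_0(r)\to a^2$ as $r\to0$. Hence $h_0(\hat r)\ge c$ for $\hat r=2(R+1)a$. By \eqref{point} and the gradient bound, $v(\cdot,-\hat r^2)\ge ca$ on a ball of radius $ca$ contained in $B_{Ca}$. Put $r_+=(t_0+\hat r^2)^{1/2}\in[\hat r/2,\hat r]$. It follows that
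\begin{equation}\label{high}
h_{X_0}(r_+)\ge c_0
\end{equation}
for some $c_0=c_0(n)\in(0,1)$. From now on we require $\theta<c_0/8$.

\smallskip
\emph{Step 2: choice of a scale.}
By \eqref{low} and $b=o(r_+)$, the value $h_{X_0}(2^{-j}r_+)$ is less than $c_0/2$ for some $j\ge1$. Take the first such $j$, and let $r_*=2^{1-j}r_+$. Then
\begin{equation}\label{drop}
h_{X_0}(r_*/2)<c_0/2\le h_{X_0}(r_*).
\end{equation}
Lemma \ref{persist} applies at $X_0$ to all radii below $r_+$. By \eqref{high} and \eqref{slow},
$$
j\ge\frac{c}{\eps\log(1/\eps)}.
$$
In particular $j>J:=\lceil\log_2(1/\eps)\rceil$. So the radius $\bar r=2^Jr_*$ satisfies
$$
r_*/\eps\le\bar r\le2r_*/\eps,\qquad\bar r\le r_+,\qquad h_{X_0}(\bar r)\ge c_0/2.
$$

\smallskip
\emph{Step 3: nondegeneracy at all nearby centers.}
Let $\mathcal N=Q_{\sigma\bar r}(X_0)$, where $\sigma=\sqrt{c_0}/(5A)$. For $X\in\mathcal N$, \eqref{centers} gives $h_X(\bar r)\ge c_0/4>\theta$. By \eqref{slow},
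$$
h_X(2^{-i}\bar r)\ge\frac{c_0}4-Ci\,\eps\log\frac1\eps\ge\frac{c_0}8\qquad\mbox{for integers }0\le i\le\eps^{-1/2}.
$$
For each of these radii $r$, either $v(X)>r$ or \eqref{point} applies with $\beta=c_0/8$. In both cases $\sup_{Q_{R_\beta r}(X)}v\ge cr$. Consequently, there is $c_1=c_1(n)\in(0,1)$ such that
\begin{equation}\label{nondeg}
\sup_{Q_\rho(X)}v\ge c_1\rho\qquad\mbox{for }X\in\mathcal N\mbox{ and }\eps r_*\le\rho\le r_*.
\end{equation}

\smallskip
\emph{Step 4: integrability of the logarithm.}
By a cube of size $\rho$ we mean a set $(x+[-\rho,\rho]^n)\times[t-\rho^2,t]$. For an integer $q\ge2$, it splits into $q^{n+2}$ cubes of size $\rho/q$. By \eqref{nondeg} and \eqref{lip}, we can fix $q=q(n)$ so that every cube in $\mathcal N$ of size $\rho\in[\eps r_*,r_*]$ has a subcube on which $v\ge c_1\rho/2$.

Start with a cube $K\subset\mathcal N$ of size $r_*$, discard such a subcube, and repeat in each of the remaining ones. As long as $q^{1-i}\ge\eps$, this gives
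$$
\left|K\cap\{v<c_1q^{1-i}r_*/2\}\right|\le(1-q^{-n-2})^i\,|K|.
$$
Hence there is $\kappa=\kappa(n)>0$ with $|K\cap\{v<\lambda r_*\}|\le C\lambda^\kappa|K|$ for $\eps\le\lambda\le1$. The function $g=\min\{\log^-(v/r_*),\log(1/\eps)\}$ therefore satisfies
\begin{equation}\label{cube}
\iint_Kg=\int_\eps^1\left|K\cap\{v<\lambda r_*\}\right|\frac{d\lambda}\lambda\le C|K|.
\end{equation}

Tile $\R^n\times[t_0-r_*^2,t_0]$ by cubes of size $r_*$. Those which meet $\{|x-x_0|\le\eps^{-1/2}r_*\}$ lie in $\mathcal N$, since $\bar r\ge r_*/\eps$. For $r\le r_*$ we have $w_{X_0}\ge v/r_*$. Summing \eqref{cube} over these cubes, we get
\begin{multline*}
\int_{r_*/2}^{r_*}\int_{|y|\le\eps^{-1/2}}\min\left\{\log^-w_{X_0},\log\frac1\eps\right\}d\mu_r\,\frac{dr}r\\
\le C\sum_K\left(\sup_Ke^{-|x-x_0|^2/4r_*^2}\right)\frac1{|K|}\iint_Kg\le C.
\end{multline*}
The region $|y|>\eps^{-1/2}$ has $\mu_r$-measure at most $C\eps$, so it adds at most $C\eps\log(1/\eps)$. In view of \eqref{split} and \eqref{inverse}, we conclude that
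\begin{equation}\label{logint}
\int_{r_*/2}^{r_*}L_{X_0}(r)\,\frac{dr}r\le C_*,
\end{equation}
where $C_*$ depends only on $n$.

\smallskip
\emph{Step 5: conclusion.}
We integrate \eqref{key} over $[r_*/2,r_*]$ against $dr/r$. By \eqref{drop} and \eqref{logint},
$$
0<h_{X_0}(r_*)-h_{X_0}(r_*/2)\le\eps\left[(2\log\theta+4)\log2+8C_*\right].
$$
Fixing $\theta=\theta(n)$ so small that the bracket is negative, we reach a contradiction.
\end{proof}

\section{Proofs of the Lipschitz estimates}\label{proofs}

Both theorems now follow by rescaling at a maximum point of the weighted gradient.

\begin{proof}[Proof of Theorem \ref{thmE}]
We may assume $\Lambda>0$. Setting $f(s)=f(M)M/s$ for $s>M$, we have $f\in\mathcal F(\Lambda)$. Let
$$
S=\max_{\overline B_{3/4}}\left(\tfrac34-|x|\right)|Du(x)|,
$$
and suppose that $S>0$ is attained at $x_0$. Put $K=|Du(x_0)|$ and $r=(\frac34-|x_0|)/4$. Then $S=4Kr\le K$, and $|Du|\le2K$ in $B_{2r}(x_0)$. The function $v$ in \eqref{scaling} satisfies
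$$
0<v\le\frac{4M}S,\qquad|Dv|\le2\quad\mbox{in }B_2,\qquad|Dv(0)|=1,
$$
and its absorption belongs to $\mathcal F(\Lambda/S^2)$. Proposition \ref{propE} forces
$$
S\le\max\left\{4M/\delta,\sqrt{\Lambda/\delta}\right\}.
$$
Since $|Du|\le4S$ in $B_{1/2}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
Let $S$ be the maximum of $(\frac34-d(X,0))|Du(X)|$ over $\overline Q_{3/4}$, and suppose that $S>0$ is attained at $X_0=(x_0,t_0)$. Put $K=|Du(X_0)|$ and $r=(\frac34-d(X_0,0))/8$. The function
$$
v(x,t)=\frac{u(x_0+rx,t_0+r^2t)}{Kr}
$$
solves $v_t=\Delta v-\eps/v$ in $Q_4$, with $\eps=K^{-2}\le S^{-2}$. It also satisfies $v\le8M/S$, $|Dv|\le2$ and $|Dv(0,0)|=1$. Proposition \ref{propP} forces $S\le C(M+1)$. Hence $|Du|\le C(M+1)$ in $Q_{5/8}$. The estimate in time follows from the proof of \eqref{lip}, applied to $u/(C(M+1))$ with radii $\rho\le1/8$.
\end{proof}

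\section{Singular solutions and the size of their zero set}\label{singular}

With the Lipschitz bound available, we can follow the scheme used in \cite{DWW} for $\gamma>1$. We call $u$ a \emph{limit solution} in $\Omega$ if, on each open set $\Omega'\Subset\Omega$, it is a uniform limit of positive solutions of \eqref{E}. This class is closed under locally uniform convergence and under the rescalings $u_{z,r}(x)=u(z+rx)/r$.

\begin{proof}[Proof of Theorem \ref{thmS}]
In this proof, constants may also depend on the local bounds for $u_k$. The functions $u_k$ are subharmonic, hence locally uniformly bounded. By Theorem \ref{thmE} they are locally uniformly Lipschitz, so a subsequence converges locally uniformly to a locally Lipschitz function $u\ge0$. Let $Z=\{u=0\}$. Outside $Z$ the convergence is smooth. For balls in a fixed compact subset of $\Omega$, the divergence theorem gives
\begin{equation}\label{morrey}
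\int_{B_r(x)}\frac1{u_k}\le Cr^{n-1}.
\end{equation}
By Fatou's lemma the same bound holds for $1/u$.

If $z\in Z$, the Lipschitz bound gives $\int_{B_r(z)}1/u\ge cr^{n-1}$ for small $r$. An integrable function has zero $(n-1)$-dimensional density at $\mathcal H^{n-1}$-almost every point \cite[Section 2.4.3]{EG}. Hence $\mathcal H^{n-1}(Z)=0$. By \eqref{morrey}, the nonnegative measure $\Delta u$ gives mass at most $Cr^{n-1}$ to balls of radius $r$, so it does not charge $Z$. Thus $\Delta u=1/u$ in $\Omega$.

To estimate the dimension of $Z$, we use the functional of Weiss type \cite{W}
$$
W(z,r)=\int_{B_1}\left(|Du_{z,r}|^2+2\log u_{z,r}\right)-\int_{\partial B_1}u_{z,r}^2.
$$
For a positive solution, differentiation in $r$ and integration by parts give
\begin{equation}\label{weiss}
W(z,r)-W(z,\rho)=2\int_{B_r(z)\setminus B_\rho(z)}\frac{\left((x-z)\cdot Du-u\right)^2}{|x-z|^{n+2}}\,dx.
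\end{equation}
This identity passes to limit solutions. Indeed, $Du_k\to Du$ boundedly almost everywhere, and $\log u_k\to\log u$ in $L^1_{loc}$ by \eqref{morrey}. If $z\in Z$, then $u_{z,r}\le C$ in $B_1$ and $\int_{B_1}1/u_{z,r}\le C$, so $W(z,\cdot)$ is bounded from below. By \eqref{weiss}, every limit of $u_{z,r}$ as $r\to0$ is homogeneous of degree one. It is also a globally Lipschitz limit solution in $\R^n$.

We finish with Federer's dimension reduction \cite[Appendix A]{S}. Suppose that $\mathcal H^s(Z)>0$ for some $s>n-2$. Choose a point of $Z$ with positive upper density for the Hausdorff content $\mathcal H^s_\infty$, and blow up along radii realizing this density. On compact sets, the rescaled zero sets eventually lie in any neighborhood of the zero set of the limit. So we obtain a homogeneous limit solution whose zero set has positive $\mathcal H^s$ measure.

If this solution is invariant along a subspace of dimension at most $n-2$, we repeat the construction at a point outside that subspace. By homogeneity, the new limit has one more invariant direction. After finitely many steps we reach a limit solution vanishing on a hyperplane. This is impossible, since zero sets of limit solutions are $\mathcal H^{n-1}$-null.

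Finally, let $n=2$ and suppose that $z_j\to z\in\Omega$ with $z_j\in Z\setminus\{z\}$. A blow-up at $z$ along the radii $|z_j-z|$ vanishes on a ray, which is impossible for the same reason.
\end{proof}

\section{Sharpness through radial solutions}\label{radial}

For $n\ge2$, the cone $|x|/\sqrt{n-1}$ is a limit of positive radial solutions of \eqref{E}, see \cite[Section 3]{M}. So no uniform modulus of continuity for the gradient is possible in Theorem \ref{thmE}. Adding variables to the planar cone shows that the dimension $n-2$ in Theorem \ref{thmS} is attained. The solutions \eqref{oned} show that the linear dependence on $M$ in Theorems \ref{thmE} and \ref{thmP} cannot be improved. The solutions $\sqrt{2(a-t)}$ of \eqref{P}, with $a\to0^+$, show the same for the exponent $1/2$ in time.

We close by proving that the growth condition in Theorem \ref{thmE} is necessary.

\begin{proposition}[Characterization of admissible absorptions]\label{sharp}
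Let $n\ge2$ and let $f:(0,\infty)\to[0,\infty)$ be continuous and nonincreasing. The following are equivalent.
\begin{enumerate}
\item[(i)] $\limsup_{s\to0}sf(s)<\infty$.
\item[(ii)] There is a constant $C_f$ such that every bounded positive classical solution of $\Delta u=f(u)$ in $B_1$ satisfies
$$
\sup_{B_{1/2}}|Du|\le C_f\Big(1+\sup_{B_1}u\Big).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
If (i) holds, Theorem \ref{thmE} applies with $M=\sup_{B_1}u$ and $\Lambda=\sup_{s\le1}sf(s)+Mf(1)$. This gives (ii).

Suppose instead that $s_k\to0$ and $s_kf(s_k)\to\infty$, with $f(s_1)>0$. Since $f$ is bounded and continuous on $[s_k/2,\infty)$, there is a radial solution $u_k$ in $B_1$ with
$$
u_k(0)=\frac{s_k}2,\qquad u_k'(r)=r^{1-n}\int_0^r\tau^{n-1}f(u_k(\tau))\,d\tau.
$$
It is nondecreasing, so $f(u_k)$ is nonincreasing, and
\begin{equation}\label{radlow}
u_k(r)\ge\frac{s_k}2+\frac{r^2}{2n}f(u_k(r)).
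\end{equation}
Let $r_k=\sqrt{ns_k/f(s_k)}\to0$. By \eqref{radlow}, $u_k(r_k)\ge s_k$. Hence
$$
K_k:=\max_{[0,1/2]}u_k'\ge\frac{s_k}{2r_k}=\frac12\sqrt{\frac{s_kf(s_k)}n}\longrightarrow\infty.
$$
Now fix $\rho\in(0,1/2)$. By \eqref{radlow}, $u_k(\rho)\ge c_\rho:=\min\{s_1,\rho^2f(s_1)/(2n)\}$. As $n\ge2$, it follows that $u_k'(r)\le K_k\rho/r+f(c_\rho)$ for $\rho\le r\le1$. Integrating,
$$
\sup_{B_1}u_k\le s_k+K_k\,\rho\left(1+\log\frac1\rho\right)+f(c_\rho).
$$
Since $\rho$ is arbitrary, $(1+\sup_{B_1}u_k)/K_k\to0$. Thus (ii) fails.
\end{proof}

\end{document}
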